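\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, ytableau}
\usepackage[margin=1.1in]{geometry}
\ytableausetup{boxsize=1.2em,centertableaux}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\INC}{\mathtt{INC}}
\newcommand{\Krect}{K\mathtt{rect}}
\newcommand{\Kinf}{K\mathtt{infusion}}

\begin{document}
\pagestyle{plain}

\title{Diagonals, pictures, and the $K$-rectification\\ of increasing tableaux around a rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of [Thomas-Yong '10], both fundamental theorems of
\emph{jeu de taquin} hold for increasing tableaux whose inner shape is a
rectangle. We give a short proof that starts from the definitions. It rests on
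one observation: the boxes carrying two consecutive labels never share a
diagonal. The proof uses neither the unique rectification theorem of
[Thomas-Yong '09] nor the $K$-Knuth equivalence of [Buch-Samuel '16].
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a simpler proof of the main combinatorial theorem of
H.~Thomas and A.~Yong's work \cite{TY10} on the direct sum map of Grassmannians.

\subsection{The fundamental theorems in $K$-theory}
M.-P.~Sch\"utzenberger \cite{Sch} proved that a standard skew tableau has only
one rectification, and that the number of tableaux of a given skew shape with a
given rectification depends only on the shape of the latter. \emph{Jeu de taquin}
was extended to increasing tableaux in \cite{TY09}, in order to multiply Schubert
classes in $K$-theory. In that setting rectification need not be unique.
However, both theorems survive when the inner shape is a rectangle
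\cite{TY10}. Together with the product rule of \cite{TY09} and an identity of
A.~Buch \cite{Buch}, this yields the rule \cite[Theorem~1.4]{TY10} for the
pullback along the direct sum map.

\subsection{Main results}
The box $(i,j)$ lies in row $i$ and column $j$. Write $p\le q$ if the box $p$ is
weakly northwest of the box $q$. An {\bf increasing tableau} is a labeling of a
skew shape $\nu/\lambda$ by positive integers in which $p$ has a smaller label than
$q$ whenever $p<q$. These form the set $\INC(\nu/\lambda)$. Slides, rectification
orders and the $K$-rectification $\Krect$ are recalled in Section~2.1.
Throughout, $R=a\times b$ is the rectangle with $a$ rows and $b$ columns.

\begin{Theorem}[{\cite[Theorem~1.2]{TY10}}]
\label{thm:main}
Suppose $R\subseteq\nu$.
\begin{itemize}
\item[(I)] All rectification orders give the same $\Krect(T)$, for each
$T\in\INC(\nu/R)$.
\item[(II)] For each partition $\mu$, the number
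$\#\{T\in\INC(\nu/R): \Krect(T)=C\}$ is the same for all $C\in\INC(\mu)$.
\end{itemize}
\end{Theorem}

We prove (II) by counting with objects that do not involve $C$. The
{\bf diagonal} of a box is $d(i,j)=j-i$. For nonempty sets of boxes, write
\[A\prec B \quad\text{if $d(p)<d(q)$ for all $p\in A$ and $q\in B$.}\]
A {\bf picture} of shape $\nu/\mu$ is a surjection $f:\nu/\mu\to R$, with fibers
$A_x=f^{-1}(x)$, such that
\begin{itemize}
\item[(P1)] $f(p)<f(q)$ whenever $p<q$;
\item[(P2)] $A_x\prec A_y$ whenever $y$ is immediately east or immediately north
of $x$ in $R$.
\end{itemize}
The identity map of $R$ is a picture.

\begin{Theorem}
\label{thm:count}
If $\mu\subseteq\nu$, the number in Theorem~\ref{thm:main}(II) is the number of
pictures of shape $\nu/\mu$.
\end{Theorem}

The closest earlier argument is the original one, and we keep its outer frame:
slide a tableau of shape $R$ outward through $T$, remember the ``box of origin''
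of each label, and use the $K$-infusion involution for (II). A picture records
boxes of origin, and (P2) is a one-dimensional version of
\cite[Claim~3.4(II)]{TY10}. The idea of completing two incomparable boxes to a
rectangle also appears in the proof of that claim.

There are two simplifications. First, \cite{TY10} maintains three assertions about
rows and columns through every switch, by simultaneous induction and a case
analysis of where a label can have originated. Here that analysis is replaced by
Lemma~\ref{lemma:noncrossing}, a statement about three labels that has nothing to do
with rectangles. Second, \cite{TY10} deduces (II) from the unique rectification
theorem for superstandard tableaux \cite[Theorem~1.2]{TY09}, which has its own
proof via longest increasing subsequences. We do not need it, because the
definition of a picture is unchanged by a $180$ degree rotation. No outside
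result is used in our proof.

The word ``picture'' is borrowed from A.~Zelevinsky \cite{Zel}, whose pictures are
bijections. Ours are close relatives of the ballot genomic tableaux of O.~Pechenik
and A.~Yong \cite{PY}, with the fibers in the role of genes. That slides preserve
ballotness is shown in \cite[Section~4]{PY}, using the $K$-Knuth equivalence of
A.~Buch and M.~Samuel \cite{BS}. There the genes are switched in one fixed
order, whereas the issue in Theorem~\ref{thm:main}(I) is to compare all orders.

\subsection{Organization}
Section~2 recalls the definitions and proves the lemma about three labels.
Section~3 proves Theorems~\ref{thm:main} and~\ref{thm:count}. Examples are in
Section~4, and Section~5 records two further consequences of the argument.

\section{Layers and diagonals}

\subsection{Switches and $K$-infusion}
This subsection restates the constructions of \cite{TY09}, in the style of tableau
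switching \cite{BSS}; see also \cite[Section~3]{BS}.

The {\bf layers} of an increasing tableau are the nonempty sets of boxes with a
common label. Listed by increasing label, from {\bf front} to {\bf back}, they
form a {\bf stack}. Skew shapes are exactly the finite sets of boxes that are convex
for $\le$, so any run of consecutive layers of a stack is again a stack.

Call two boxes {\bf adjacent} if they share an edge. The {\bf switch} of
consecutive layers $(A,B)$ replaces them by $(B',A')$, where
\begin{equation}
\label{eqn:switch}
A'=\{p\in A: p \text{ is not adjacent to } B\}\cup
\{q\in B: q \text{ is adjacent to } A\},
\end{equation}
and $B'$ is defined symmetrically. In other words, $A$ and $B$ trade boxes in each
connected component of $A\cup B$ that is not a single box. The sets $A'$ and $B'$
are nonempty. If $p<q$ in $A\cup B$, then $p\in A$ and $q\in B$, and these boxes are
adjacent since no box can lie strictly between them. Hence $p\in B'$ and $q\in A'$,
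so the result is a stack. Switching again restores $(A,B)$.

An {\bf inner corner} of a partition is a maximal box of it, and an {\bf outer
corner} is a minimal box of its complement. Let $T\in\INC(\nu/\lambda)$. A
{\bf slide} of $T$ puts a set of inner corners of $\lambda$ in front of the stack
of $T$, and moves that set to the back by successive switches. A {\bf reverse
slide} moves a set of outer corners of $\nu$ from the back to the front. Layers keep
their labels as they move. A {\bf rectification order} is a tableau
$U\in\INC(\lambda)$: one slides $T$ using the layers of $U$, last layer first.
This turns the stack $(U,T)$ into a stack
\[\Kinf(U,T)=(C,W),\]
and $C$ is the {\bf $K$-rectification} $\Krect(T)$ for the order $U$.

In this process every layer of $U$ is switched once with every layer of $T$. The
schedule of these switches does not matter. Indeed, in any schedule, the switch of
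the $r$-th layer of $U$ with the $s$-th layer of $T$ takes its inputs from the
switches indexed by $(r,s-1)$ and $(r+1,s)$, or from the initial stack.
This has two consequences. We may compute $\Kinf(U,T)$ by moving the layers of $T$
through $U$, one at a time. Also, undoing the switches in reverse order shows that
$\Kinf$ is an involution, which is \cite[Theorem~3.1]{TY09}.

\subsection{A noncrossing lemma}
Suppose two boxes $p<q$ of a stack lie on the same diagonal. The box immediately
south of $p$ is strictly between $p$ and $q$, so it belongs to a layer strictly
between theirs. In particular,
\begin{equation}
\label{eqn:nodiag}
\text{two consecutive layers never meet the same diagonal.}
\end{equation}

\begin{Lemma}
\label{lemma:noncrossing}
Move $H$ to the front of a stack $(A,B,H)$ by two switches:
\[(A,B,H)\mapsto (A,H',B')\mapsto (H'',A',B').\]
If $A\prec B$, then $A\prec B'$ and $A'\prec B'$. The same holds with $\succ$ in
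place of $\prec$.
\end{Lemma}

\begin{proof}
Let $m$ be the largest diagonal meeting $A$, so $d\ge m+1$ on $B$. By
(\ref{eqn:switch}), $d\ge m$ on $B'$, and a box of $B'$ on diagonal $m$ would belong
to $H$. But if $A$ and $H$ both met diagonal $m$, the observation above would give
a box of $B$ on diagonal $m-1$. Thus $d\ge m+1$ on $B'$, that is, $A\prec B'$.

Next, $d\le m+1$ on $A'$ by (\ref{eqn:switch}), and $A'$ and $B'$ do not both meet
diagonal $m+1$ by (\ref{eqn:nodiag}). Hence $A'\prec B'$. Transposing gives the
statement for $\succ$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:count}}

\subsection{Sliding a picture}
For a picture $f$ and $X\subseteq R$, put $A_X=f^{-1}(X)$. If $U\in\INC(R)$, then
$U\circ f$ is an increasing tableau by (P1). Its layers are the sets $A_X$, where
$X$ runs over the layers of $U$. We show that a slide of $U\circ f$ acts on $f$
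alone.

\begin{Proposition}
\label{prop:slide}
Let $f$ be a picture of shape $\nu/\mu$, and $H$ a nonempty set of outer corners
of $\nu$. There are a picture $f'$ and a set $H'$ such that, for every
$U\in\INC(R)$, moving $H$ to the front transforms
\[(U\circ f,\,H)\quad\text{into}\quad (H',\,U\circ f').\]
The same holds for moving a set of inner corners of $\mu$ to the back.
\end{Proposition}

\begin{proof}
Let $F\subseteq R$ be a {\bf filter}, meaning that $R\setminus F$ is a Young
diagram. Each increasing tableau $V$ of shape $F$ tells us how to move $H$ through
$A_F$: switch it with the sets $A_X$, where $X$ runs over the layers of $V$ from
last to first. At the switch with $A_X$, define $A'_x$ for each $x\in X$ by
(\ref{eqn:switch}), taking $A=A_x$ and taking $B$ to be the current position of
$H$. The union of these sets is the layer that replaces $A_X$. The
{\bf outcome} of $V$ consists of the sets $A'_x$ for $x\in F$ and the final
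position $H_F$ of $H$.

\begin{Claim}
\label{claim:main}
For every filter $F$:
\begin{itemize}
\item[(A)] all $V$ have the same outcome;
\item[(B)] if $x\neq y$ are inner corners of $R\setminus F$, no box of $H_F$ is
adjacent to both $A_x$ and~$A_y$.
\end{itemize}
\end{Claim}

\begin{proof}
We induct on $|F|$. For $F=\emptyset$ there is nothing to prove, as $R$ has only
one inner corner.

(A): Let $M$ be the set of minimal boxes of $F$, and $G=F\setminus M$. The last
layer $X$ of $V$ to be treated is a nonempty subset of $M$. By (A) for
$F\setminus X$, we may assume that we treat $G$ first, then $M\setminus X$ (if
nonempty) in one switch, and then $X$. The boxes of $M$ are inner corners of
$R\setminus G$. Their fibers are not adjacent to one another, by (P1), and have
no common neighbor in $H_G$, by (B) for $G$. So each connected component of
$A_M\cup H_G$ meets at most one of these fibers. The last two switches therefore
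act on separate components, and amount to a single switch with $A_M$. This
description of the outcome does not involve $V$.

(B): Say $x$ is southwest of $y$, and suppose $p\in H_F$ is adjacent to
$p_x\in A_x$ and to $p_y\in A_y$. Let $z\in R$ be the box in the row of $x$ and the
column of $y$. Walk east from $x$ to $z$, and then north to $y$. By (P2), the number
of steps is at most $d(p_y)-d(p_x)$, which is at most $2$. So $z$ is immediately east
of $x$ and immediately south of $y$, and
\[d(p_x)=d(p)-1,\qquad d(p_y)=d(p)+1.\]
It follows that $z$ is a minimal box of $F$. By (A), we may assume that $z$ is
treated last and by itself. Either of $x$ and $y$ can be treated right after $z$, so
\[(A_x,A_z,H_{F\setminus\{z\}}) \quad\text{and}\quad (A_y,A_z,H_{F\setminus\{z\}})\]
are both stacks. Since $A_x\prec A_z\prec A_y$, Lemma~\ref{lemma:noncrossing} gives
$A_x\prec A'_z\prec A_y$. Thus $A'_z$ lies on the diagonal of $p$. But $H_F$ and
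$A'_z$ are consecutive layers, which contradicts (\ref{eqn:nodiag}).
\end{proof}

Now take $F=R$, and put $H'=H_R$. If the labels of $U$ are distinct, the sets
$A'_x$ are layers of a stack. So they are disjoint and nonempty, and are the fibers
of a surjection $f'$ onto $R$. By (A), the result of the move is $(H',U\circ f')$ for
every $U$.

It remains to see that $f'$ is a picture. If $p<q$, then $U(f'(p))<U(f'(q))$ for all
$U\in\INC(R)$, which forces $f'(p)<f'(q)$. This is (P1). Two adjacent boxes of $R$
get consecutive labels when $U$ numbers $R$ either row by row or column by column.
Applying Lemma~\ref{lemma:noncrossing} with that $U$ shows that their fibers stay in
the same $\prec$-order. This is (P2).

For the last assertion, rotate both $R$ and a large rectangle containing $\nu$ by
$180$ degrees, and reverse the order of the labels. This preserves switches and
pictures, and exchanges front with back.
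\end{proof}

\subsection{Conclusion of the proofs}

\begin{Lemma}
\label{lemma:straight}
The only picture of straight shape is the identity map of $R$.
\end{Lemma}

\begin{proof}
We show that $A_x=\{x\}$, taking the boxes $x=(i,j)$ of $R$ row by row. The earlier
boxes form the partition $(b^{i-1},j-1)$. By induction and (P1), any $p\in A_x$ is
an outer corner of this partition. So either $p=x$, or $i>1$ and $p=(1,b+1)$, or
$j>1$ and $p=(i+1,1)$. The second option violates
$A_x\prec A_{(i-1,j)}=\{(i-1,j)\}$, and the third violates
$A_x\succ A_{(i,j-1)}=\{(i,j-1)\}$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}(I):}
Write a rectification order $U\in\INC(R)$ as $U\circ\mathrm{id}$, and move the layers
of $T$ through it one at a time. By Proposition~\ref{prop:slide},
\[\Kinf(U,T)=(C,\,U\circ f_T),\]
where neither the tableau $C$ nor the picture $f_T$ depends on $U$.\qed

\medskip
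\noindent\emph{Proof of Theorems~\ref{thm:count} and~\ref{thm:main}(II):}
If $\mu\not\subseteq\nu$, the number in (II) is zero for every $C$. Otherwise, fix
$C\in\INC(\mu)$, and fix $U\in\INC(R)$ with distinct labels. The map $T\mapsto f_T$
sends the tableaux that $K$-rectify to $C$ to pictures of shape $\nu/\mu$. It is
injective, because $\Kinf$ is an involution.

Conversely, let $f$ be a picture of shape $\nu/\mu$. Move the layers of $C$ through
$U\circ f$ one at a time. By the last assertion of Proposition~\ref{prop:slide},
\[\Kinf(C,\,U\circ f)=(U\circ g,\,T)\]
for some tableau $T$ and some picture $g$ of straight shape.
Lemma~\ref{lemma:straight} gives $g=\mathrm{id}$, so $T\in\INC(\nu/R)$. Applying
$\Kinf$ again shows that $\Krect(T)=C$ and $f_T=f$. Hence $T\mapsto f_T$ is a
bijection onto a set that does not depend on $C$.\qed

\section{Examples}

\begin{Example}
Let $R=2\times 2$, and name its boxes $\ytableaushort{wy,xz}$\,. We place the
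identity picture in front of a tableau $T\in\INC((3,3,2)/R)$, and move first the
$1$'s and then the $2$'s through it:
\[\ytableaushort{wy1,xz2,12}\ \mapsto\ \ytableaushort{1wy,wz2,x2}\ \mapsto\
\ytableaushort{12y,2wz,xz}\,.\]
At no point do we need to know how $U(x)$ compares with $U(y)$. The numbers in the
last diagram form $\Krect(T)$, and the letters form $f_T$.

This is the only picture of shape $(3,3,2)/(2,1)$. Indeed, (P2) puts $x$ in the
southwest box and $y$ in the northeast box, and (P1) and surjectivity then force the
rest. So every $C\in\INC((2,1))$ is the $K$-rectification of exactly one tableau
of shape $(3,3,2)/R$.\qed
\end{Example}

\begin{Example}
Let $R=1\times 2$, with boxes $x<y$, and let $\nu=(4,2,1)$ and $\mu=(3,1)$. The shape
$\nu/\mu$ consists of three incomparable boxes. It has two pictures, which read
$xxy$ and $xyy$ from southwest to northeast. This agrees with the enumeration in
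\cite[Section~4]{TY10}, where two tableaux are found for each target of shape
$(3,1)$.\qed
\end{Example}

\section{Two further consequences}

Proposition~\ref{prop:slide} treats slides and reverse slides alike, so they may be
mixed freely.

\begin{Corollary}
\label{cor:further}
Apply one sequence of slides and reverse slides to $U_1,U_2\in\INC(R)$.
\begin{itemize}
\item[(I)] The two resulting tableaux have the same shape.
\item[(II)] If this shape is straight, the resulting tableaux are $U_1$ and $U_2$.
\end{itemize}
\end{Corollary}

\begin{proof}
By Proposition~\ref{prop:slide}, the results are $U_1\circ f$ and $U_2\circ f$ for a
single picture $f$. This gives (I), and Lemma~\ref{lemma:straight} gives (II).
\end{proof}

Both statements are known. Part (I) is the $K$-dual equivalence of rectangular
tableaux, obtained in \cite[Theorem~3.3]{TY10} with an additional induction on
changes of direction. Part (II) says that rectangular tableaux are unique
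rectification targets, a case of the results that C.~Gaetz et al.\
\cite[Section~5]{G+} prove using $K$-Knuth equivalence.

Finally, Claim~\ref{claim:main}(B) shows why $R$ must be a rectangle: two incomparable
boxes $x,y$ are kept apart by the fiber of the box $z$. In the shape $(2,1)$ that box
is missing, and $H=\{(2,2)\}$ is adjacent to both inner corners. In fact
Theorem~\ref{thm:main}(I) fails for every inner shape that is not a rectangle
\cite[Section~5]{TY10}.

\end{document}
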